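# H¹-projective spaces: duality without the approximation property, a characterization, and the Dunford–Pettis property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complex Banach space is K-convex whenever both it and its dual have the super analytic Radon–Nikodym property. No approximation property is assumed. Consequently, if $X$ and $X^*$ are both $H^1$-projective, then $X$ is finite-dimensional, which answers a question of Kouba. We also strengthen Kouba's necessary conditions for $H^1$-projectivity to a necessary and sufficient condition. Finally, we show that $H^1$-projective spaces have the Dunford–Pettis property, and that this does not follow from Kouba's conditions.

## 1. Introduction

### Definitions

All Banach spaces are complex. Tori carry Haar probability measure, and $\|\cdot\|_p$ is the Bochner norm.

A space $X$ has the *analytic Radon–Nikodym property* (ARNP) if every analytic $F:\mathbb D\to X$ with $\sup_{r<1}\|F(r\,\cdot)\|_1<\infty$ is the Poisson integral of a function in $L^1(\mathbb T;X)$. It has the *super-ARNP* if all its ultrapowers have the ARNP. It is a *GT space* if every operator $X\to\ell_2$ is 1-summing.

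Let $S$ be a closed subspace of an $L^1$-space, and let $S(X)$ be the closure of $S\otimes X$ in $L^1(X)$. Put
$$[F]_S=\inf\Big\{\sum_j\|s_j\|_1\|x_j\| : F=\sum_{j=1}^\infty s_jx_j,\ s_j\in S,\ x_j\in X\Big\},$$
and $S[X]=\{F:[F]_S<\infty\}$. Following Kouba [K], we call $X$ *$S$-projective* if $S[X]=S(X)$. Equivalently, every element of $S(X)$ lifts to $S(\ell_1(I))$ through a quotient map $\ell_1(I)\to X$.

Besides $S=H^1$, we use three subspaces $\mathcal R\subset\mathcal A\subset\mathcal M$ of $L^1(\mathbb T^{\mathbb N})$. Denote the coordinates, in order, by $u_1,w_1,u_2,w_2,\dots$.

* $\mathcal R$ is the closed span of the $w_n$.
* $\mathcal A$, the space of *adapted sums*, is the closed span of the functions $w_n\varphi(u_1,\dots,u_n)$.
* $\mathcal M$, the space of *Hardy martingales*, is the closed span of $1$ and the characters whose last nonzero exponent is positive.

Let $d_n$ denote martingale differences for the coordinate filtration. A space $X$ has *UHMD* if $\|\sum\pm d_nF\|_1\le\beta\|F\|_1$ for some $\beta$, all signs and all $F\in\mathcal M(X)$.

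### Previous results

Pisier [P3, Theorem 6.8] proved that $X$ is $\mathcal R$-projective if and only if it is a GT space of cotype 2. (Rademacher and Steinhaus sums have equivalent norms.) Kouba [K] proved the following.

* **(K1)** Every $H^1$-projective space has the super-ARNP and UHMD, and is a GT space of cotype 2 (Corollary 3.2, Theorems 3.4 and 4.3).
* **(K2)** $H^1$-projectivity passes to biduals and ultrapowers (Corollary 2.6, Theorem 5.4).
* **(K3)** $L^1/Y$ is $H^1$-projective if $Y$ is reflexive (Theorem 6.1, based on Bourgain–Davis [BD]).
* **(K4)** Every $H^1$-projective space embeds in an $H^1$-projective space whose dual is a GT space of cotype 2 (Theorem 4.5, extending [P2]).

Kouba observed that a space $X$ *with the approximation property* is finite-dimensional if $X$ and $X^*$ are both $H^1$-projective. His paper ends by asking whether the approximation hypothesis can be removed. I know of no earlier answer.

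The strongest general result in this direction is the recent cotype–cotype theorem [O], which extends earlier work of Pisier. It says that a space with the approximation property is K-convex if it and its dual have finite cotype. There the approximation hypothesis cannot be removed [P2].

### New results

Say that a space $W$ has *coefficient decay* if, for each $\varepsilon>0$, there is a finitely supported probability vector $(\lambda_n)_{n\ge1}$ such that
$$\sum_n\lambda_n\|\hat f(n)\|\le\varepsilon\|f\|_1\tag{1}$$
for all $W$-valued analytic polynomials $f$. This follows from either of the vector-valued inequalities of Hardy and Paley studied in [BP]. It also follows from the super-ARNP (Lemma 3.1).

**Theorem A.** *If $X$ has the super-ARNP and $X^*$ has coefficient decay, then $X$ is K-convex. In particular, $X$ is K-convex whenever $X$ and $X^*$ both have the super-ARNP.*

**Corollary.**

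1. *If $X$ is infinite-dimensional and $H^1$-projective, then $X^*$ fails coefficient decay and the super-ARNP. Hence, if $X$ and $X^*$ are both $H^1$-projective, then $\dim X<\infty$.*
2. *If $X$ and $X^*$ both have cotype 2 and the super-ARNP, then $X$ is isomorphic to a Hilbert space. This applies when both embed in $H^1$-projective spaces.*

Neither hypothesis of Theorem A can be replaced by cotype 2. To see this, take $Y\supset\ell_1$ as in (K4), and consider $X=Y$ and $X=Y^*$, using (K2). Nor can "super" be dropped from the hypothesis on $X$: there are infinite-dimensional $\mathcal L_\infty$-spaces with the Radon–Nikodym property [BDe], and their duals are $\mathcal L_1$-spaces.

**Theorem B.** *The following are equivalent:*

* *(a) $X$ is $H^1$-projective;*
* *(b) $X$ is $\mathcal M$-projective;*
* *(c) $X$ has UHMD and is $\mathcal A$-projective.*

Kouba's Theorems 3.4 and 4.3 say that (a) implies UHMD and $\mathcal R$-projectivity. Integration in the variables $u_n$ projects $\mathcal A$ onto $\mathcal R$, so (c) contains these conclusions. The next theorem shows that (c) is strictly stronger.

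**Theorem C.**

1. *Every $\mathcal A$-projective space has the Dunford–Pettis property. If $X$ is $H^1$-projective, then $X$, its ultrapowers and all its successive duals have this property. In particular, a reflexive $H^1$-projective space is finite-dimensional.*
2. *There is a separable GT space that embeds in an $H^1$-projective space and fails the Dunford–Pettis property. It has all the properties listed in (K1), but is not $H^1$-projective.*

## 2. Standard tools

**Projectivity.** If $X$ is $S$-projective, the open mapping theorem gives $[F]_S\le C\|F\|_1$ on $S(X)$. Conversely, suppose each $F$ in a dense subspace of $S(X)$ is an $L^1$-limit of functions $F'$ with $[F']_S\le C\|F\|_1$. Successive approximation then shows that $X$ is $S$-projective.

A bounded operator $T:S\to S'$ acts on $S[X]$ by $\sum s_jx_j\mapsto\sum(Ts_j)x_j$. Testing against $X^*$ shows that this is well defined, and
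$$[(T\otimes\mathrm{id})F]_{S'}\le\|T\|\,[F]_S.\tag{2}$$
Every $L^1(\mu)$ is $S$-projective with constant 1, because $S(L^1(\mu))=L^1(\mu;S)=S\hat\otimes L^1(\mu)$.

**Kernels.** Let $\Phi_K$ be the Fejér kernel, with $\hat\Phi_K(n)=(1-|n|/K)_+$, and put $V_d=2\Phi_{2d}-\Phi_d$. Then $\|V_d\|_1\le3$, and $\hat V_d(n)$ equals 1 for $|n|\le d$ and 0 for $|n|\ge2d$. Also $V_d*f\to f$ for every $f\in L^1(\mathbb T;X)$.

**Mazur's principle.** Let $(g_n)$ be a uniformly bounded sequence of continuous functions on a compact space, converging pointwise to 0. Then $(g_n)$ is weakly null. Hence every tail of it has convex combinations of arbitrarily small supremum norm.

**Khintchine's inequality.** For scalars $a_n$,
$$2^{-1/2}\|a\|_{\ell_2}\le\mathbb E\Big|\sum a_nw_n\Big|\le\|a\|_{\ell_2}.$$

## 3. Proof of Theorem A

We build a bounded $L^1$-valued Riesz product with *random* frequencies. The randomness spreads each increment over many small Fourier coefficients without reducing its norm. Coefficient decay in the dual then lets us replace the negative frequencies by positive ones, at a small cost in the supremum norm.

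**Lemma 3.1.** *The super-ARNP implies coefficient decay.*

*Proof.* Let $W$ have the super-ARNP. Let $Q\subset[0,1]^{\mathbb N}$ be the closure, in the product topology, of the set of sequences $(\|\hat f(n)\|)_{n\ge1}$, where $f$ is a $W$-valued analytic polynomial with $\|f\|_1\le1$.

Fix $a\in Q$, and choose such polynomials $f_i$ with $\|\hat f_i(n)\|\to a_n$ for every $n\ge1$. Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. Put $c_n=(\hat f_i(n))_{\mathcal U}\in W_{\mathcal U}$ and $F(z)=\sum_{n\ge0}c_nz^n$.

For $r<1$, the functions $z\mapsto\|f_i(rz)\|$ on $\mathbb T$ are equicontinuous. They therefore converge uniformly along $\mathcal U$ to $\|F(rz)\|$, so $\|F(r\,\cdot)\|_1\le1$. By the ARNP, the $c_n$ are Fourier coefficients of a Bochner integrable function. Thus $a_n=\|c_n\|\to0$.

So the coordinate functions converge pointwise to 0 on the compact space $Q$. Mazur's principle gives (1). ∎

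**Lemma 3.2.** *Suppose $X^*$ has coefficient decay, and let $Z$ be an ultrapower of $X$. For every $\varepsilon>0$ there is a finitely supported probability vector $(\lambda_n)_{n\ge1}$ with the following property. For all $x_n$ in the unit ball of $Z$, there is a $Z$-valued analytic polynomial $h$ with $h(0)=0$ and*
$$\sup_{z\in\mathbb T}\Big\|\sum_n\lambda_nx_nz^{-n}-h(z)\Big\|\le\varepsilon .$$

*Proof.* Choose $\lambda$, supported in some $[1,d]$, that satisfies (1) for $X^*$ with $\varepsilon/6$. First suppose that the $x_n$ lie in the unit ball of $X$, and put $g=\sum\lambda_nx_nz^{-n}$.

Let $\Lambda\in C(\mathbb T;X)^*$ have norm at most 1 and vanish on $z^kx$ for all $k\ge1$ and $x\in X$. Define $\xi_n\in X^*$ by $\xi_n(x)=\Lambda(z^{-n}x)$, and set
$$f_K(z)=\sum_{0\le n<K}(1-n/K)\xi_nz^n .$$
For $\varphi\in C(\mathbb T;X)$ we have $\int\langle f_K,\varphi\rangle=\Lambda(\Phi_K*\varphi)$. Hence $\|f_K\|_1\le1$. Applying (1) and letting $K\to\infty$ gives
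$$|\Lambda(g)|\le\sum_n\lambda_n\|\xi_n\|\le\varepsilon/6 .$$

By Hahn–Banach, there is an analytic polynomial $h_0$ with $h_0(0)=0$ and $\|g-h_0\|_\infty\le\varepsilon/3$. Put $h=V_d*h_0$. Since $V_d*g=g$, we have $\|g-h\|_\infty\le\varepsilon$.

The spectrum of $h$ lies in $[1,2d]$, and its coefficients have norm at most $1+\varepsilon$. These bounds do not depend on the $x_n$. For vectors in the unit ball of $Z$, choose representatives in the unit ball of $X$ and apply the construction coordinatewise. ∎

**Proposition 3.3.** *If a space $Z$ satisfies the conclusion of Lemma 3.2 and contains $L^1=L^1[0,1]$ isometrically, then $Z$ fails the ARNP.*

*Proof.* On $[0,1]$ take independent random variables $r_1,s_1,r_2,s_2,\dots$, where each $r_k$ is a uniform sign and each $s_k$ is uniform on $[0,1]$.

We construct trigonometric polynomials $R_k:\mathbb T\to L^1$, analytic polynomials $F_k:\mathbb T\to Z$, and strictly increasing integers $m_k$ bounding the degrees of both. They will satisfy the following for $k\ge1$.

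1. For every $z$, the function $R_k(z)$ is nonnegative, has integral 1, and depends only on $r_j,s_j$ with $j\le k$.
2. $\|R_k-R_{k-1}\|_1=2/\pi$.
3. $\|(F_k-F_{k-1})-(R_k-R_{k-1})\|_\infty\le2^{-k}$.
4. The spectrum of $F_k-F_{k-1}$ lies in $(2m_{k-1},m_k]$.

Start with $R_0=F_0=\mathbf 1$ and $m_0=1$. At step $k$, put $m=m_{k-1}$ and write
$$R_{k-1}(z)=\sum_{|j|\le m}a_jz^j.$$
Since $\|R_{k-1}(z)\|=1$ for all $z$, we have $\|a_j\|\le1$.

Take $\lambda$ from Lemma 3.2 with $\varepsilon=2^{-k}/(2m+1)$. Let $\nu$ be a function of $s_k$ with distribution $\lambda$. Put $L=3m+1$ and
$$R_k(z)=R_{k-1}(z)\big(1+r_k\operatorname{Re}z^{L\nu}\big).$$
Independence gives property 1. It also gives
$$\|R_k(z)-R_{k-1}(z)\|=\sum_n\lambda_n|\operatorname{Re}z^{Ln}|,$$
and integration in $z$ gives property 2.

For $\lambda_n>0$, put $x_{j,n}=\lambda_n^{-1}a_jr_k\mathbf 1_{\{\nu=n\}}$. Since $a_j$ and $\nu$ are independent, $\|x_{j,n}\|=\|a_j\|\le1$. Moreover,
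$$R_k(z)-R_{k-1}(z)=\frac12\sum_{|j|\le m}z^j\sum_n\lambda_nx_{j,n}\,(z^{Ln}+z^{-Ln}).$$
For each $j$, choose an analytic polynomial $h_j$ with $h_j(0)=0$ that is uniformly within $\varepsilon$ of $\sum_n\lambda_nx_{j,n}z^{-n}$. Define
$$F_k(z)=F_{k-1}(z)+\frac12\sum_{|j|\le m}z^j\Big(\sum_n\lambda_nx_{j,n}z^{Ln}+h_j(z^L)\Big).$$
The error in property 3 is at most $(2m+1)\varepsilon/2\le2^{-k}$. Every added frequency is at least $L-m=2m+1$. Taking $m_k$ large enough gives property 4 and completes the induction.

By properties 1 and 3, $\|F_k\|_\infty\le2$. By property 4, each Taylor coefficient of $F_k$ is eventually constant. So $F_k$ converges locally uniformly in $\mathbb D$ to a bounded analytic function $F$.

Suppose $F$ were the Poisson integral of some $f\in L^1(\mathbb T;Z)$. Property 4 would give $F_k=V_{m_k}*f$, so $F_k\to f$ in $L^1(\mathbb T;Z)$. But properties 2 and 3 give $\|F_k-F_{k-1}\|_1\ge2/\pi-2^{-k}$, a contradiction. ∎

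*Proof of Theorem A.* Suppose $X$ is not K-convex. By Pisier's theorem [P1], $X$ contains almost isometric copies of $\ell_1^n$ for every $n$ (see [HNVW, Chapter 7] for complex scalars). Thus $L^1[0,1]$ is finitely representable in $X$, and embeds isometrically in an ultrapower $Z$ of $X$. By Lemma 3.2 and Proposition 3.3, $Z$ fails the ARNP, a contradiction. The second assertion follows from Lemma 3.1. ∎

*Proof of the Corollary.* (1) An infinite-dimensional K-convex space contains uniformly complemented, uniformly isomorphic copies of $\ell_2^n$ [FT]. A GT space cannot, since $\pi_1(\mathrm{id}_{\ell_2^n})\ge\sqrt n$. So by (K1), $X$ has the super-ARNP and is not K-convex. Theorem A and Lemma 3.1 show that $X^*$ fails coefficient decay and the super-ARNP. By (K1), $X^*$ is not $H^1$-projective.

(2) By Theorem A, $X$ is K-convex. Cotype 2 of $X^*$ therefore implies type 2 of $X$. By Kwapień's theorem, a space of type 2 and cotype 2 is isomorphic to a Hilbert space. See [HNVW, Chapter 7] for both facts. ∎

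## 4. Proof of Theorem B

### (a) ⇒ (b)

We use the classical lacunary transference of Meyer and Bourgain. Suppose $[f]_{H^1}\le\eta\|f\|_1$ on $H^1(X)$.

Let $M\in\mathcal M\otimes X$ be a trigonometric polynomial in the first $N$ coordinates. Take $K$ larger than the absolute values of all its exponents, and take $L\ge2K$. Put
$$\theta_L(z)=(z,z^L,\dots,z^{L^{N-1}}),\qquad \ell(k)=\sum_{j=1}^Nk_jL^{j-1}.$$
On the cube $\{k\in\mathbb Z^N:\max|k_j|<K\}$, the map $\ell$ is injective, and $\ell(k)$ has the sign of the last nonzero $k_j$. In particular, $M\circ\theta_L$ is an analytic polynomial.

Let $\Psi_K=\Phi_K^{\otimes N}$, and define a contraction $T:L^1(\mathbb T)\to L^1(\mathbb T^N)$ by
$$Th(\zeta)=\int_{\mathbb T}h(z)\,\Psi_K\big(\zeta\,\overline{\theta_L(z)}\big)\,dm(z),$$
where $dm$ is Haar measure. Then $\widehat{Th}(k)=\hat\Psi_K(k)\hat h(\ell(k))$. Hence $T(H^1)\subset\mathcal M$ and $(T\otimes\mathrm{id})(M\circ\theta_L)=\Psi_K*M$. By (2),
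$$[\Psi_K*M]_{\mathcal M}\le\eta\,\|M\circ\theta_L\|_1 .$$

As $L\to\infty$, the distribution of $\theta_L$ converges weakly to Haar measure, as one checks on characters. Thus $[\Psi_K*M]_{\mathcal M}\le\eta\|M\|_1$. Since $\Psi_K*M\to M$ as $K\to\infty$, (b) follows.

### (b) ⇒ (c)

The scalar field has UHMD (see [G], or (K1) with $X=\mathbb C$). Applying (2) to the scalar sign transforms shows that $X$ has UHMD. Averaging over signs in the scalar case also gives
$$\mathbb E\Big(\sum_n|d_nh|^2\Big)^{1/2}\le C_0\|h\|_1\qquad(h\in\mathcal M).$$

For a trigonometric polynomial $h\in\mathcal M$, put
$$Ph=\sum_nw_n\,\mathbb E_w(\bar w_n\,d_{2n}h),$$
where $\mathbb E_w$ integrates out all the $w$-variables. The $n$-th coefficient depends only on $u_1,\dots,u_n$, so $Ph\in\mathcal A$. By Khintchine's and Minkowski's inequalities,
$$\|Ph\|_1\le\mathbb E_u\Big(\sum_n|\mathbb E_w(\bar w_nd_{2n}h)|^2\Big)^{1/2}\le C_0\|h\|_1 .$$
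Moreover, $P$ fixes every trigonometric polynomial in $\mathcal A$. So $P$ extends to a bounded projection of $\mathcal M$ onto $\mathcal A$. By (2), $X$ is $\mathcal A$-projective.

### (c) ⇒ (a)

For $y\in\mathcal A$, write $y_n=\mathbb E_w(\bar w_ny)$. This is a function of $u_1,\dots,u_n$. Let $\mathbb E_k$ denote conditional expectation given $u_1,\dots,u_k$. We need a form of the Fefferman–Garsia inequality, and include its classical proof.

**Lemma 4.1.** *Let $b_n=b_n(u_1,\dots,u_n)$, $1\le n\le N$, be bounded scalar functions. Suppose that $\mathbb E_k\sum_{n=k}^N|b_n|^2\le B^2$ for $1\le k\le N$. Then*
$$\Big|\mathbb E\sum_{n\le N}y_nb_n\Big|\le2B\|y\|_1\qquad(y\in\mathcal A).$$

*Proof.* Put $\sigma_n=(\sum_{j\le n}|y_j|^2)^{1/2}$ and $\sigma_0=0$. With the convention $0/0=0$, we have $|y_n|^2/\sigma_n\le2(\sigma_n-\sigma_{n-1})$. Also
$$\mathbb E\sum_n\sigma_n|b_n|^2=\sum_k\mathbb E\Big[(\sigma_k-\sigma_{k-1})\,\mathbb E_k\sum_{n\ge k}|b_n|^2\Big]\le B^2\,\mathbb E\sigma_N .$$
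Cauchy–Schwarz gives $\mathbb E\sum|y_nb_n|\le\sqrt2B\,\mathbb E\sigma_N$. Khintchine's inequality gives $\mathbb E\sigma_N\le\sqrt2\|y\|_1$. ∎

We now use a discrete version of the Brownian transference of Maurey and Varopoulos. The walk is of the kind used by Edgar [E]. Set
$$\zeta_0=0,\qquad \zeta_n=\zeta_{n-1}+\tfrac12(1-|\zeta_{n-1}|)u_n .$$
This is a martingale in $\mathbb D$, and each $\zeta_n$ has a rotation-invariant distribution. Being bounded, it converges. Its increments therefore tend to 0, so $|\zeta_n|\to1$ almost surely.

Harmonic functions of $\zeta_n$ are martingales, and analytic polynomials of $\zeta_n$ are Hardy martingales. Write $\Delta_nf=f(\zeta_n)-f(\zeta_{n-1})$, and let $p_k(z)=z^k$. Define $T_{N,K}:\mathcal A\to H^1$ by
$$T_{N,K}\,y=\sum_{1\le k<K}\Big(1-\frac kK\Big)\Big(\mathbb E\sum_{n\le N}y_n\overline{\Delta_np_k}\Big)p_k .$$

**Claim.** $\|T_{N,K}\|\le4$.

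Let $\psi\in L^\infty(\mathbb T)$ with $\|\psi\|_\infty\le1$. Write $\Phi_K*\psi=\varphi+\bar\chi$, where $\varphi,\chi$ are analytic polynomials and $\varphi(0)=0$. Then
$$\int_{\mathbb T}(T_{N,K}y)\bar\psi=\mathbb E\sum_{n\le N}y_n\overline{\Delta_n\varphi}.\tag{3}$$

For $a\in\mathbb D$, let $H_a$ be the harmonic extension of the boundary values of $|\varphi-\varphi(a)|^2$. By subharmonicity, $|\varphi-\varphi(a)|^2\le H_a$ in $\mathbb D$. The functions $\varphi-\varphi(a)$ and $\varphi(a)+\bar\chi$ are orthogonal with respect to harmonic measure at $a$. Their sum is bounded by 1, so $H_a(a)\le1$.

Taking $a=\zeta_k$ gives
$$\mathbb E_k\sum_{k<n\le N}|\Delta_n\varphi|^2=\mathbb E_k|\varphi(\zeta_N)-\varphi(a)|^2\le\mathbb E_kH_a(\zeta_N)=H_a(a)\le1 .$$
Now take $a=\zeta_{k-1}$. Harnack's inequality in the disc with centre $a$ and radius $1-|a|$ gives
$$|\Delta_k\varphi|^2\le H_a(\zeta_k)\le3H_a(a)\le3.$$
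So Lemma 4.1 applies to (3) with $B=2$. This proves the claim.

Assume (c). Let $\beta$ be the UHMD constant and $C$ the $\mathcal A$-projectivity constant. For an $X$-valued analytic polynomial $f$, put
$$Y=\sum_{n\le N}w_n\Delta_nf\in\mathcal A\otimes X .$$
Splitting each $w_n$ into real and imaginary parts, and using UHMD and the subharmonicity of $\|f\|$, we get
$$\|Y\|_1\le2\beta\,\mathbb E\|f(\zeta_N)\|\le2\beta\|f\|_1.$$

For $j,k\ge1$, martingale orthogonality and rotation invariance give
$$\mathbb E\sum_{n\le N}\Delta_np_j\overline{\Delta_np_k}=\mathbb E\,\zeta_N^j\bar\zeta_N^k=\delta_{jk}\,\mathbb E|\zeta_N|^{2k}.$$
Therefore
$$(T_{N,K}\otimes\mathrm{id})Y=\sum_{1\le k<K}\Big(1-\frac kK\Big)\mathbb E|\zeta_N|^{2k}\,\hat f(k)\,p_k .$$
By (2), this function has $[\,\cdot\,]_{H^1}$-norm at most $8\beta C\|f\|_1$. As $N,K\to\infty$, it converges to $f-f(0)$. Since $[f(0)]_{H^1}\le\|f\|_1$, (a) follows. ∎

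## 5. Proof of Theorem C

Recall that $X$ has the Dunford–Pettis property if $\xi_k(x_k)\to0$ for all weakly null sequences $(x_k)$ in $X$ and $(\xi_k)$ in $X^*$. Equivalently, every weakly compact operator on $X$ maps weakly null sequences to norm null sequences.

### Part 1

Suppose $[F]_{\mathcal A}\le C\|F\|_1$ on $\mathcal A(X)$, and suppose the Dunford–Pettis property fails. Then there are weakly null sequences $(x_k)$ in the unit ball $B_X$ and $(\xi_k)$ in $B_{X^*}$ with $\xi_k(x_k)\ge\delta>0$.

Apply Mazur's principle to the functions $|\xi_k|^2$ on the weak-star compact ball $B_{X^{**}}$. For each $n$ we obtain a finitely supported probability $\mu_n$ on $\{k:k\ge n\}$ with
$$\sum_k\mu_n(k)|\xi_k(x)|^2\le2^{-n}\qquad(x\in B_X).\tag{4}$$
Let $\kappa_n$ be a function of $u_n$ with distribution $\mu_n$.

The functions
$$g_n(\xi)=\max_{k\in\operatorname{supp}\mu_n}|\xi(x_k)|$$
are weak-star continuous on $B_{X^*}$ and converge pointwise to 0. Given $\varepsilon>0$, Mazur's principle provides convex weights $\alpha_1,\dots,\alpha_N$ with $\sum\alpha_ng_n\le\varepsilon$ on $B_{X^*}$. Hence
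$$F=\sum_{n\le N}w_n\alpha_nx_{\kappa_n}\in\mathcal A\otimes X$$
satisfies $\|F\|_\infty\le\varepsilon$.

Write $F=\sum_jy^{(j)}v_j$, where $v_j\in B_X$, $y^{(j)}\in\mathcal A$ and $\sum_j\|y^{(j)}\|_1\le2C\varepsilon$. Comparing coefficients of $w_n$ gives $\alpha_nx_{\kappa_n}=\sum_jy_n^{(j)}v_j$.

For each $j$, the functions $b_n=\xi_{\kappa_n}(v_j)$ are independent and bounded by 1. By (4), they satisfy the hypothesis of Lemma 4.1 with $B^2=2$. Consequently,
$$\delta\le\mathbb E\sum_{n\le N}\alpha_n\xi_{\kappa_n}(x_{\kappa_n})=\sum_j\mathbb E\sum_{n\le N}y_n^{(j)}\xi_{\kappa_n}(v_j)\le4\sqrt2\,C\varepsilon .$$
This is false for small $\varepsilon$, which proves the first assertion.

If $X$ is $H^1$-projective, then Theorem B and (K2) show that $X$, its ultrapowers and its even duals are $\mathcal A$-projective. The Dunford–Pettis property passes from a dual space to its predual, which covers the odd duals. Finally, a reflexive space with this property is finite-dimensional. ∎

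### Part 2

We use the pushout construction of Kislyakov and Pisier (see [P2]), together with the following observation.

**Lemma 5.1.** *Let $S$ be $H^1$ or $\mathcal R$, and let $E$ be a closed subspace of $Y$. If $Y/E$ is $S$-projective, then $S(Y)=S[Y]+S(E)$.*

*Proof.* Let $F\in S(Y)$. Write its image in $S(Y/E)$ as $\sum s_j\dot y_j$, with $\sum\|s_j\|_1\|\dot y_j\|<\infty$. Choose lifts $y_j$ with $\|y_j\|\le2\|\dot y_j\|$. The function $F-\sum s_jy_j$ is $E$-valued, and its spectrum lies in the set of characters spanning $S$. By Fejér approximation, it belongs to $S(E)$. ∎

**Construction.** Let $G:\ell_2\to L^1$ be an isometric embedding, given by complex Gaussian variables. Let $(D_i)$ enumerate the finitely supported, nonnegative, rational sequences in the unit ball of $\ell_4$. Multiplication by $D_i$ is a contraction both from $\ell_2$ to $\ell_{4/3}$ and from $\ell_\infty$ to $\ell_4$.

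For a space $E$ containing $\ell_{4/3}$ isometrically, define
$$X_E=\big(E\oplus_1\ell_1(L^1)\big)/\Gamma,\qquad \Gamma=\Big\{\Big(-\sum_iD_ia_i,\ (Ga_i)_i\Big):(a_i)\in\ell_1(\ell_2)\Big\}.$$
The subspace $\Gamma$ is closed. Since
$$\Big\|e-\sum_iD_ia_i\Big\|+\sum_i\|a_i\|_{\ell_2}\ge\|e\|\qquad(e\in E),$$
the space $E$ embeds isometrically in $X_E$.

The quotient $X_E/E$ is $\ell_1(L^1/G\ell_2)$. It is $H^1$-projective, by (K3) and the identity $H^1(\ell_1(W))=\ell_1(H^1(W))$. It is therefore also $\mathcal R$-projective.

Our example is the separable space $X=X_{\ell_{4/3}}$.

**$X$ embeds in an $H^1$-projective space.** Rotation-invariant stable variables embed $\ell_{4/3}$ isometrically in $L^1$. The subspace $\Gamma$ does not depend on $E$, so $X\subset X_{L^1}$ isometrically. Since $L^1$ is $H^1$-projective, Lemma 5.1 shows that $X_{L^1}$ is too. By (K1), $X$ inherits UHMD, the super-ARNP and cotype 2.

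**$X$ is a GT space.** By Pisier's criterion and Lemma 5.1, it suffices to show that $\mathcal R(\ell_{4/3})\subset\mathcal R[X]$.

Let $v_1,\dots,v_N\in\ell_{4/3}$ be finitely supported. Put $s=(\sum_k|v_k|^2)^{1/2}$, and normalize so that $\|s\|_{\ell_{4/3}}=1$. By Minkowski's and Khintchine's inequalities,
$$\mathbb E\Big\|\sum_kw_kv_k\Big\|\ge2^{-1/2}.$$

Since $\|s^{1/3}\|_{\ell_4}=1$, there is an $i$ with $D_i\ge s^{1/3}/2$. Put $a_k=v_k/D_i$ on the support of $s$, and $a_k=0$ elsewhere. Then
$$\sum_k\|a_k\|_{\ell_2}^2\le4\sum_ts(t)^{4/3}=4 .$$

Let $J_i:L^1\to X$ be the contraction induced by the $i$-th summand of $\ell_1(L^1)$. The definition of $\Gamma$ gives $v_k=J_iGa_k$ in $X$. Since $L^1$ is $\mathcal R$-projective with constant 1, we obtain, in $\mathcal R[X]$,
$$\Big[\sum_kw_kv_k\Big]_{\mathcal R}\le\mathbb E\Big\|\sum_kw_kGa_k\Big\|\le2\le2\sqrt2\;\mathbb E\Big\|\sum_kw_kv_k\Big\| .$$
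Density gives the required inclusion.

**$X$ fails the Dunford–Pettis property.** By Hahn–Banach, there is a contraction $T:L^1\to\ell_\infty$ with $TGa=a$ for all $a\in\ell_2$. The map
$$\big(v,(g_i)\big)\longmapsto v+\sum_iD_iTg_i$$
is a contraction from $\ell_{4/3}\oplus_1\ell_1(L^1)$ to $\ell_4$, and it vanishes on $\Gamma$. It induces an operator $U:X\to\ell_4$, which is weakly compact because $\ell_4$ is reflexive.

The unit vectors $e_k$ of $\ell_{4/3}\subset X$ are weakly null, whereas $\|Ue_k\|=1$. Thus $X$ fails the Dunford–Pettis property. By Part 1, it is neither $\mathcal A$-projective nor $H^1$-projective. ∎
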